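\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[A lower bound of optimal order for the Kirby-Thompson invariant]
{A lower bound of optimal order for the Kirby-Thompson invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\bl}{\operatorname{bl}}

\begin{document}
\begin{abstract}
Asano, Naoe and Ogawa proved that the Kirby-Thompson invariant of a closed $4$-manifold whose first homology has finite order $p$ is at least a constant times $\sqrt{\log p}$. We raise this bound to $(6+o(1))\log p/\log\log p$, and we allow $p$ to be the order of the torsion subgroup of an arbitrary first homology group. The new bound is optimal up to a constant factor for every $p$: we construct a rational homology $4$-sphere with first homology $\Z/p\Z$ and Kirby-Thompson invariant $O(\log p/\log\log p)$.
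\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Gay and Kirby \cite{GK}, every closed connected oriented smooth $4$-manifold $X$ has a trisection, and so it can be encoded by three cut systems on a closed surface. Any two of the three systems can be brought into standard position by handle slides, but in general this cannot be done for all three pairs at once. The invariant $L_X$ of Kirby and Thompson \cite{KT} is the least number of curve replacements needed to pass between the three standard positions.

The manifolds with $L_X=0$ were classified in \cite{KT}, and the values $1$ and $2$ do not occur \cite{KT,O}. Dunfield, Kegel, Li and Ren \cite{DKLR} recently showed that no algorithm computes $L_X$. It is therefore natural to compare $L_X$ with classical invariants. Asano, Naoe and Ogawa \cite[Theorem~3]{ANO} proved that
\[
L_X\geq C\sqrt{\log|H_1(X)|}
\]
for a universal constant $C>0$ whenever $H_1(X)$ is finite. To our knowledge this is the best bound of its kind so far. In the other direction, the spin of a lens space satisfies $L_{\mathcal S(L(p,q))}\leq 3p$ by \cite{KT} and \cite[Proposition~5.2]{ANO}.

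We determine the true order of growth. The lower bound needs no assumption on $H_1(X)$.

\begin{maintheorem}\label{thm:1}
Let $X$ be a closed connected oriented smooth $4$-manifold, and set $p=|\Tor H_1(X)|$ and $m=\lfloor L_X/3\rfloor$. Then $p\leq m^{m/2}$, where $0^0=1$. In particular, if $p\geq4$, then
\[
L_X\geq \frac{6\log p}{\log(2\log p)}.
\]
\end{maintheorem}

Theorem~\ref{thm:1} comes from a restriction on $\pi_1(X)$, given in Proposition~\ref{prop:pi1}. It shows, for example, that $L_{\mathcal S(L(3,1))}=9$.

One might expect that the denominator in Theorem~\ref{thm:1} can be removed, since the logarithm of the torsion is bounded linearly by the number of simplices in a triangulation. Our second theorem shows that it cannot, for any infinite set of values of $p$.

\begin{maintheorem}\label{thm:2}
There is a universal constant $C$ with the following property. For every integer $p\geq3$ there is a smooth rational homology $4$-sphere $X$ such that
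\[
H_1(X)\cong\Z/p\Z\qquad\text{and}\qquad L_X\leq C\,\frac{\log p}{\log\log p}.
\]
\end{maintheorem}

Together, the two theorems give
\[
\min\{L_X : |H_1(X)|=p\}\asymp\frac{\log p}{\log\log p}\qquad\text{for all }p\geq3.
\]
We do not determine the best constant. In particular, we do not know whether the factor $6$ in Theorem~\ref{thm:1} is asymptotically sharp.

Section~\ref{sec:pre} recalls the definitions, and Section~\ref{sec:thm1} proves Theorem~\ref{thm:1}. The rest of the paper concerns Theorem~\ref{thm:2}. In Section~\ref{sec:diagram} we turn a $\{0,1\}$-matrix that is a sum modulo $2$ of $n$ rectangular blocks into a $4$-manifold with $L_X\leq24n$. In Section~\ref{sec:det} we show that such a matrix can have determinant as large as $n^{cn}$. In Section~\ref{sec:thm2} we arrange for the cokernel to be a prescribed cyclic group.

\section{Preliminaries}\label{sec:pre}
All manifolds are smooth, and all $4$-manifolds are closed, connected and oriented. Homology has integer coefficients. We write $\langle\,\cdot\,,\cdot\,\rangle$ for the algebraic intersection number on an oriented surface. The group \emph{presented by} an integer matrix with $N$ columns is the quotient of $\Z^N$ by the span of the rows. Constants implied by $O(\cdot)$ are universal.

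\subsection{Trisection diagrams}
A \emph{cut system} on a closed oriented surface $\Sigma$ of genus $g$ consists of $g$ disjoint simple closed curves with connected complement. It determines a handlebody in which these curves bound disks. A \emph{trisection diagram} $(\Sigma;\alpha,\beta,\gamma)$ is a triple of cut systems whose three pairs are Heegaard diagrams of $\#^{k_i}(S^1\times S^2)$, $i=1,2,3$. By \cite{GK}, such a diagram determines a $4$-manifold $X$, every $4$-manifold arises in this way, and
\[
\pi_1(X)\cong\pi_1(\Sigma)/\langle\!\langle\alpha,\beta,\gamma\rangle\!\rangle,\qquad
\chi(X)=2+g-k_1-k_2-k_3.
\]

\subsection{The Kirby-Thompson invariant}
The vertices of the \emph{cut complex} are the isotopy classes of cut systems on $\Sigma$. An edge replaces a single curve. It has \emph{type $0$} if the new curve is disjoint from the old one, and \emph{type $1$} if they cross exactly once. Let $\Gamma_\alpha$ be the subgraph reached from $\alpha$ along type-$0$ edges. All its vertices determine the same handlebody.

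A pair of cut systems is \emph{good} if their curves can be matched so that matched curves are parallel or cross exactly once, and unmatched curves are disjoint. A good pair with $k$ parallel matches is a Heegaard diagram of $\#^k(S^1\times S^2)$, and it is joined by a path of $g-k$ type-$1$ edges.

A \emph{loop} for $(\Sigma;\alpha,\beta,\gamma)$ is a closed path that meets each of $\Gamma_\alpha,\Gamma_\beta,\Gamma_\gamma$ in a subpath, such that the end of each subpath and the start of the next form a good pair, joined by type-$1$ edges as above. The invariant $L_X$ is the least number of type-$0$ edges in a loop, over all trisection diagrams of $X$.

Let $\delta$ be a cut system and $H$ its handlebody. The graph dual to the disks bounded by $\delta$ is a rose. Its oriented petals form a basis of $\pi_1(H)$, defined up to inversions and a common conjugation. We call any such basis \emph{dual} to $\delta$. The next lemma is a form of a classical observation of Whitehead \cite{W}, and it is the non-abelian counterpart of \cite[Lemma~2.8]{ANO}.

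\begin{lemma}\label{lem:whitehead}
Suppose that a type-$0$ edge from $\delta$ to $\delta'$ replaces the $i$-th curve, and let $(y_1,\ldots,y_g)$ be dual to $\delta$. Then there is a basis $(y'_1,\ldots,y'_g)$ dual to $\delta'$ such that $y'_i=y_i$ and, for $j\neq i$,
\[
y'_j=y_i^{a_j}\,y_j\,y_i^{-b_j}\quad\text{with } a_j,b_j\in\{0,1\}.
\]
\end{lemma}
\begin{proof}
The $g+1$ curves of $\delta\cup\delta'$ bound disjoint disks that cut $H$ into two balls. The dual graph has two vertices $v,v'$, edges $e,e'$ dual to $\delta_i,\delta'_i$, and edges $e_j$ for $j\neq i$. Since $\delta$ and $\delta'$ are cut systems, both $e$ and $e'$ join $v$ to $v'$. Contracting $e'$ gives the rose of $\delta$, and contracting $e$ gives that of $\delta'$.

Orient $e$ and the $e_j$ according to the given basis. Name the vertices so that $e$ starts at $v$, let $e'$ start at $v$ too, and take $v$ as base point. Then $y_i=e\,\overline{e'}$. The loop $y_j$ is $e_j$, preceded by $e'$ if $e_j$ starts at $v'$, and followed by $\overline{e'}$ if $e_j$ ends at $v'$. Using $e$ instead of $e'$ here gives $y'_j$, and we take $y_i'=e\,\overline{e'}$.
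\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:thm1}
\subsection{A presentation of the fundamental group}
A word $x_{h_1}\cdots x_{h_s}$ is \emph{decreasing} if $h_1>\cdots>h_s$. The empty word is allowed.

\begin{proposition}\label{prop:pi1}
For some $m\leq L_X/3$, the group $\pi_1(X)$ is the free product of a free group and a group
\[
\langle x_1,\ldots,x_m\mid U_1=V_1,\ldots,U_s=V_s\rangle
\]
in which all the words $U_j$ and $V_j$ are decreasing.
\end{proposition}
\begin{proof}
Take a loop realizing $L_X$. We may assume that the shortest of its three subpaths is $\alpha^{(0)},\ldots,\alpha^{(m)}$ in $\Gamma_\alpha$, and that $(\alpha^{(0)},\beta)$ and $(\alpha^{(m)},\gamma)$ are good. Then $m\leq L_X/3$. Let $H$ be the handlebody of $\alpha$, and suppose that the $h$-th edge replaces the curve with index $i_h$.

Choose a basis $(y_i)=(y^{(0)}_i)$ dual to $\alpha^{(0)}$. Lemma~\ref{lem:whitehead} gives bases $(y_i^{(h)})$ dual to $\alpha^{(h)}$. Set $x_h=y^{(h-1)}_{i_h}=y^{(h)}_{i_h}$. By induction on $h$,
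\begin{equation}\label{eq:word}
y_i^{(h)}=u\,z\,v^{-1}.
\end{equation}
Here $z=x_{h'}$ if $h'\leq h$ is the last step with $i_{h'}=i$; if there is no such step, $z=y_i$ and $h'=0$. The words $u$ and $v$ are decreasing in $x_{h'+1},\ldots,x_h$.

A curve of $\beta$ is either parallel to a curve of $\alpha^{(0)}$ or meets $\alpha^{(0)}$ in one point. In $\pi_1(H)$ it is therefore trivial or conjugate to some $y_i^{\pm1}$. The same holds for $\gamma$ and the $y_i^{(m)}$. Hence $\pi_1(X)$ has generators $y_1,\ldots,y_g,x_1,\ldots,x_m$ and three kinds of relations:
\begin{enumerate}
\item $x_hv=uz$ for each $h$, where $y_{i_h}^{(h-1)}=uzv^{-1}$ as in \eqref{eq:word};
\item $uz=v$ for certain $i$, where $y_i^{(m)}=uzv^{-1}$ as in \eqref{eq:word};
\item $y_i=1$ for certain $i$.
\end{enumerate}
Apart from the letters $y_i$, both sides of (1) and (2) are decreasing. Each $y_i$ occurs at most once in the relations (1) and (2) together: at the first step with $i_h=i$, or in (2) if there is no such step.

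If $y_i$ occurs in (3), erase it. Otherwise, either it occurs in exactly one relation and can be removed together with that relation, or it occurs nowhere and generates a free factor. What remains has the required form.
\end{proof}

\subsection{The torsion bound and spins of lens spaces}
As in \cite{ANO}, we finish with Hadamard's inequality. The gain comes from keeping the intermediate generators $x_h$, so that the entries of the matrix do not grow.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Abelianize the presentation in Proposition~\ref{prop:pi1}. The relation matrix has entries in $\{-1,0,1\}$ and rank $r\leq m=\lfloor L_X/3\rfloor$. The order $p$ of the torsion subgroup is the greatest common divisor of the $r\times r$ minors. Hence $p\leq r^{r/2}\leq m^{m/2}$.

If $p\geq4$, then $t=2\log p>e$ and $m\log m\geq t$. The inequality $m<t/\log t$ would give $m<t$ and so $m\log m<t$. Thus $L_X\geq3m\geq3t/\log t$.
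\end{proof}

\begin{corollary}\label{cor:small}
If $\pi_1(X)$ is not free, then $L_X\geq6$. If moreover it is not the free product of $\Z/2\Z$ and a free group, then $L_X\geq9$. For every $Y$ with $L_Y=0$,
\[
L_{\mathcal S(L(2,1))\#Y}=6\qquad\text{and}\qquad L_{\mathcal S(L(3,1))\#Y}=9.
\]
\end{corollary}
\begin{proof}
For $m\leq1$, the second factor in Proposition~\ref{prop:pi1} is trivial or $\Z$. For $m=2$, each non-trivial relation is equivalent to $x_1=1$, $x_2=1$ or $x_2=x_1^{\pm1}$, so that factor is free or $\Z/2\Z$. This gives the lower bounds, since $\pi_1(\mathcal S(L(p,q)))\cong\Z/p\Z$. The upper bounds follow from $L_{\mathcal S(L(p,q))}\leq3p$ \cite[Proposition~5.2]{ANO} and $L_{X\#Y}\leq L_X+L_Y$ \cite{KT}.
\end{proof}

The equality $L_{\mathcal S(L(2,1))}=6$ is due to \cite{ANO}, as is the first assertion when $X$ has no $S^1\times S^3$ summand.

\section{A trisection diagram obtained from a matrix}\label{sec:diagram}
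\subsection{Killing a family of disjoint curves}
Let $F$ be a closed oriented surface of genus $g$. Let $a_1,b_1,\ldots,a_g,b_g$ be oriented simple closed curves such that $a_t$ crosses $b_t$ once and there are no other intersections. For $I\subset\{1,\ldots,g\}$, consider the pairwise good cut systems
\[
\delta^1=\delta^3=\{b_1,\ldots,b_g\},\qquad \delta^2=\{b_t: t\in I\}\cup\{a_t: t\notin I\}.
\]
Let $\varepsilon_1,\ldots,\varepsilon_N$, with $N\geq1$, be disjoint oriented simple closed curves with base points, in general position with respect to the $a_t$ and $b_t$. The \emph{$\delta^i$-word} of $\varepsilon_j$ lists its signed crossings with $\delta^i$ in order, starting from the base point and without cancellation.

\begin{proposition}\label{prop:kill}
Suppose that for each $i$ there is a word $\Omega_i$ of length $\ell$ containing the $\delta^i$-word of every $\varepsilon_j$ as a (not necessarily consecutive) subsequence. Then there is a $4$-manifold $X$ such that $L_X\leq3\ell$, $\chi(X)=2+2N-2|I|$, and $H_1(X)$ is presented by $(\langle\varepsilon_j,b_t\rangle)_{1\leq j\leq N,\;t\in I}$.
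\end{proposition}

The local modification below is modelled on Meier's diagrams of spun $3$-manifolds \cite{M}. The count of edges extends the one made for spun lens spaces in \cite{KT,ANO}. The point is that one type-$0$ edge can serve many curves $\varepsilon_j$ at once.

\begin{proof}
\emph{Step 1: the surface.}
Choose disjoint thin annuli $\varepsilon_j\times[-1,1]$ that meet the $a_t$ and $b_t$ in disjoint arcs $\{x\}\times[-1,1]$, which we call \emph{strands}. Let $P_j$ be a disk with three holes. Identify its outer boundary with $\varepsilon_j$, and call its inner boundary circles $\mu_1,\mu_2,\mu_3$; we omit the index $j$ on objects in $P_j$. Let $G_j$ be the double of $P_j$ along $\mu_1\cup\mu_2\cup\mu_3$. Replacing each annulus by $G_j$ gives a closed oriented surface $\Sigma$ of genus $g+2N$.

Choose disjoint arcs $l_1,l_2,l_3$ in $P_j$, where $l_i$ joins the two inner circles other than $\mu_i$. The double $\lambda_i$ of $l_i$ misses $\mu_i$ and crosses each of the other two circles $\mu_k$ once. The arcs cut $P_j$ into a disk and an annulus $R$. The inner boundary of $R$ is a hexagon with consecutive sides
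\[
m_1,\ l_3,\ m_2,\ l_1,\ m_3,\ l_2,\qquad\text{where } m_k\subset\mu_k.
\]

\emph{Step 2: three good pairs.}
Let $J$ be $\varepsilon_j$ minus a small open neighborhood of its base point. Choose an embedded band $B_1\cong J\times[0,1]$ in $R$ running from $J$ to the interior of $m_1$. Slide its inner end along $l_3$ into $m_2$ to obtain a band $B_2$, and then on along $l_1$ into $m_3$ to obtain $B_3$. We number the holes so that the leading edge in this motion is the fiber over the initial point of $J$.

For a curve $c$ among the $a_t$ and $b_t$, let $c[k]\subset\Sigma$ be obtained by replacing each strand with the double of the corresponding fiber of $B_k$. It misses every $\lambda_i$, and it misses $\mu_i$ for $i\neq k$. For $i\neq k$ put
\[
v_{i,k}=\delta^i[k]\cup\{\text{the curves $\mu_i,\lambda_i$ in all the $G_j$}\}.
\]
Compressing $\Sigma$ along all the $\mu_i$ and $\lambda_i$ turns each $G_j$ into an annulus, which the double of $B_k$ crosses. So the compressed surface $F_i$ has a homeomorphism to $F$ taking $\delta^i[k]$ to $\delta^i$. It follows that $v_{i,k}$ is a cut system.

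If $\{i,i',k\}=\{1,2,3\}$, then $(v_{i,k},v_{i',k})$ is good. Indeed, we match $\mu_i$ with $\lambda_{i'}$, $\lambda_i$ with $\mu_{i'}$, and the remaining curves as in $(\delta^i,\delta^{i'})$.

\emph{Step 3: three paths.}
Fix $i$, and let $k<k'$ be the other two indices. We join $v_{i,k}$ to $v_{i,k'}$ by at most $\ell$ type-$0$ edges.

The annulus of $F_i$ coming from $G_j$ contains two copies of $R$ glued along $m_k\cup m_{k'}$. This subsurface is connected and contains both ends of the annulus. Hence its two other boundary circles bound disks. One of these circles is the double of the arc along which $B_k$ slides to $B_{k'}$, namely $l_3$, $l_1$ or $l_3\cup m_2\cup l_1$. Let $D_j$ be the disk that it bounds.

Slide the fibers from $B_k$ to $B_{k'}$ one at a time, starting with the leading one. In $F_i$, this moves the strands of $\delta^i$ in the order in which $\varepsilon_j$ meets them. Each move pushes a strand across a bigon that contains $D_j$ and misses the other strands. The bigon lies on the side of the strand from which $\varepsilon_j$ arrives. Before and after each move, all strands lie in $\Sigma$ and miss $\mu_i$ and $\lambda_i$.

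Fix an embedding of each $\delta^i$-word into $\Omega_i$ as a subsequence. At time $h=1,\ldots,\ell$, move all strands whose letters are sent to the $h$-th position of $\Omega_i$. There is at most one such strand in each $G_j$, and all strands preceding it have already moved. These strands belong to a single curve $c$. Their letters have the same sign, so their bigons lie on the same side of $c$.

After a small push to that side, the new curve is disjoint from $c$ and from all the other curves. In $F_i$ it is isotopic to $c$ in the complement of the other curves, so we again have a cut system on $\Sigma$. Thus each time step either fixes the vertex or follows one type-$0$ edge. After time $\ell$ we are at $v_{i,k'}$.

\emph{Step 4: conclusion.}
By Steps 2 and 3, $(\Sigma;v_{1,3},v_{2,3},v_{3,1})$ is a trisection diagram of some $X$. The three paths and the three good pairs form a closed path with at most $3\ell$ type-$0$ edges. This is a loop, because an interior vertex of a type-$1$ segment has non-zero algebraic intersection with each of the three systems. For example, a vertex between $v_{1,3}$ and $v_{2,3}$ contains $\mu_1$ or $\lambda_2$, and these cross $\lambda_3$ and $\mu_3$ respectively. Hence $L_X\leq3\ell$.

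The good pairs have $g$, $|I|$ and $|I|$ parallel matches, which gives $\chi(X)$. The curves $\mu_i,\lambda_i$ for $i=1,2,3$ generate $H_1(G_j)$. Collapsing each $G_j\subset\Sigma$ to a point gives the same space as collapsing each annulus in $F$ to a point, and it identifies $c[k]$ with $c$. Therefore
\[
H_1(X)\cong H_1(F)/\langle\delta^1,\delta^2,\delta^3,\varepsilon_1,\ldots,\varepsilon_N\rangle .
\]
Finally, $x\mapsto(\langle x,b_t\rangle)_{t\in I}$ identifies $H_1(F)/\langle\delta^1,\delta^2,\delta^3\rangle$ with $\Z^I$.
\end{proof}

\subsection{The block number of a matrix}
\begin{definition}
A \emph{block} is a matrix equal to $1$ on the product of an interval of rows and an interval of columns, and equal to $0$ elsewhere. The \emph{block number} $\bl(A)$ of a $\{0,1\}$-matrix $A$ is the least number of blocks whose sum is congruent to $A$ modulo $2$.
\end{definition}

The block number is subadditive under addition modulo $2$. It does not increase on passing to a submatrix, and it is at most the number of non-zero entries. The next construction is suggested by the winding number matrix of a grid diagram \cite{MOS}.

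\begin{proposition}\label{prop:matrix}
Let $A$ be a non-singular $N\times N$ $\{0,1\}$-matrix. Then there is a rational homology $4$-sphere $X$ such that $H_1(X)$ is presented by $A$ and $L_X\leq24\bl(A)$.
\end{proposition}
\begin{proof}
Write $A=(A_{ji})$ as a sum modulo $2$ of $\bl(A)$ blocks, and set $g=2\bl(A)$. For a block with rows $[j_1,j_2]$ and columns $[i_1,i_2]$, mark the four points of
\[
\{j_1-\tfrac12,\,j_2+\tfrac12\}\times\{i_1-\tfrac12,\,i_2+\tfrac12\}\subset\R^2,
\]
with multiplicity. Perturb these $2g$ points slightly so that their heights are distinct, and also mark $(N+1,N+1)$. Call the points $p_1,\ldots,p_{2g+1}$ in order of height. For $1\leq i,j\leq N$ we have
\begin{equation}\label{eq:parity}
A_{ji}\equiv\#\{\text{marked points }(x,y): x<j,\ y<i\}\pmod 2.
\end{equation}
An even number of points lie to the left of $x=j$, and an even number $2t(i)$ lie below $y=i$. The columns of $A$ are non-zero and distinct, so $1\leq t(1)<\cdots<t(N)\leq g$. For $1\leq t\leq g$, choose $y_t$ strictly between the heights of $p_{2t}$ and $p_{2t+1}$, with $y_{t(i)}=i$.

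Let $F$ be the double cover of $\R^2\cup\{\infty\}$ branched at the marked points and at $\infty$. It has genus $g$. Let $a_t$ be the preimage of the segment $p_{2t}p_{2t+1}$. Each of the counterclockwise curves
\[
\bar b_t=\partial\big([-t,N+2+t]\times[-t,y_t]\big),\quad
\bar\varepsilon_j=\partial\big([-g-j,j]\times[-g-j,N+2+j]\big)
\]
encloses an even number of marked points, and so has two closed lifts. Fix one sheet over the half-plane $y<0$, and let $b_t$ and $\varepsilon_j$ be the lifts passing through it. Then $a_t$ crosses $b_t$ once, there are no other intersections among the $a_t$ and $b_t$, and the $\varepsilon_j$ are disjoint.

The curves $\bar\varepsilon_j$ and $\bar b_t$ cross at $(j,-t)$ and at $(j,y_t)$, with opposite signs. The chosen lifts meet over the first point. They meet over the second exactly when $[-t,j]\times[-t,y_t]$ contains an even number of marked points. By \eqref{eq:parity}, $\langle\varepsilon_j,b_{t(i)}\rangle=A_{ji}$ for a suitable orientation of $F$.

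Base $\varepsilon_j$ over the lower right corner of $\bar\varepsilon_j$. All its crossings lie over the side $x=j$. Going up this side, we first cross $\bar b_g,\ldots,\bar b_1$. Then, for $t=1,\ldots,g$ in turn, we cross $\bar b_t$ once and the segment $p_{2t}p_{2t+1}$ at most once. So for any cut system $(c_1,\ldots,c_g)$ with $c_t\in\{a_t,b_t\}$, the word of $\varepsilon_j$ is a subsequence of
\[
(c_gc_g^{-1})\cdots(c_1c_1^{-1})\,(c_1c_1^{-1})\cdots(c_gc_g^{-1}).
\]
Apply Proposition~\ref{prop:kill} with $\ell=4g$ and $I=\{t(1),\ldots,t(N)\}$. We obtain $X$ with $L_X\leq12g=24\bl(A)$, with $H_1(X)$ presented by $A$, and with $\chi(X)=2$. Since $H_1(X)$ is finite, $X$ is a rational homology sphere.
\end{proof}

\section{Matrices with few blocks and large determinant}\label{sec:det}
This section proves the following statement.

\begin{proposition}\label{prop:det}
There is $c>0$ such that, for every sufficiently large $n$, some square $\{0,1\}$-matrix $M$ of order at most $n$ satisfies $\bl(M)\leq n$ and $\log|\det M|\geq cn\log n$.
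\end{proposition}

All integrals below are taken over the unit circle or its square, with respect to the Haar probability measure. We use Euclidean and operator norms, and we write $\log^+=\max\{\log,0\}$.

\subsection{Cutting sequences}
For an irrational $\theta>0$, follow the ray $x=\theta y$, $y>0$. Write $u$ at each crossing with a horizontal line of the integer grid, and $r$ at each crossing with a vertical line. Call the resulting infinite word $C(\theta)$. Exactly $m_n=\lfloor n\theta\rfloor$ letters $r$ precede the $n$-th letter $u$.

For complex numbers $s,t$ of modulus one, define a multiplicative map $\rho$ on words by
\[
\rho(u)=tS,\quad\rho(r)=sR,\qquad
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad R=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For a finite word $W$, let $D(W)$ be the sum of $\rho(W')$ over all $W'$ such that $W'u$ is a prefix of $W$. This is a Fox derivative, and $D(UV)=D(U)+\rho(U)D(V)$. Since $RS=-SR$, a prefix $W$ of $C(\theta)$ containing $q$ letters $u$ satisfies
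\begin{equation}\label{eq:fox}
D(W)=\sum_{n=1}^q(-1)^{m_1+\cdots+m_{n-1}}\rho(u)^{n-1}\rho(r)^{m_n}.
\end{equation}

The next lemma amounts to the positivity of a Lyapunov exponent. We prove it by averaging over a phase, following the method of Herman \cite{H}; see also \cite{AB}. Related positivity results for interval exchanges are due to Rajabzadeh and Safaee \cite{RS}.

\begin{lemma}\label{lem:growth}
There is $c_0>0$ such that, for every sufficiently large $w$, some prefix $W$ of some $C(\theta)$ has length at most $w$ and satisfies
$\int\log^+\|D(W)\|\geq c_0\log w$.
\end{lemma}
\begin{proof}
\emph{Step 1: the words.}
We shall choose a constant $K$ and integers $x_k\in\{1,\ldots,K\}$. Set
\[
W_0=u,\qquad W_1=r,\qquad W_{k+1}=W_k^{2x_k}W_{k-1}.
\]
The length of $W_k$ is at most $(2K+1)^k$.

Exchanging the two letters turns $C(\theta)$ into $C(1/\theta)$, and replacing $u$ by $r^au$ turns it into $C(\theta+a)$. So the substitution $\psi_a\colon r\mapsto r^au,\ u\mapsto r$ turns $C(\theta)$ into $C(a+1/\theta)$. By induction, $\psi_{2x_1}\circ\cdots\circ\psi_{2x_{k-1}}$ sends $r$ to $W_k$ and $u$ to $W_{k-1}$. Since $C(\sqrt2)$ begins with $r$, each $W_k$ with $k\geq1$ is a prefix of some $C(\theta)$.

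The matrix $\rho_k=\rho(W_k)$ equals $z_kS$ for even $k$ and $z_kR$ for odd $k$, where $z_0=t$, $z_1=s$ and $z_{k+1}=z_k^{2x_k}z_{k-1}$. The map $(s,t)\mapsto(z_{k-1},z_k)$ is an automorphism of the torus, so it preserves the measure. We ignore the null set on which some $z_k$ is a root of unity.

\emph{Step 2: a recursion.}
Fix a unit vector $v\in\C^2$. The affine maps $A_k(\xi)=\rho_k\xi+D(W_k)v$ satisfy $A_{k+1}=A_k^{2x_k}\circ A_{k-1}$. Let $o_k=(1-\rho_k)^{-1}D(W_k)v$ be the fixed point of $A_k$, and put
\[
e_k=A_{k-1}(o_k)-o_k=(\rho_{k-1}-1)(o_k-o_{k-1}).
\]
Then $e_1=v$. Computing $A_{k+1}(o_k)-o_k$ in two ways gives
\[
z_k^{2x_k}e_k=(1-\rho_{k+1})(o_{k+1}-o_k).
\]
As $\rho_{k+1}^2=z_{k+1}^2$, we obtain
\[
e_{k+1}=\frac{z_k^{2x_k}}{1-z_{k+1}^2}\,(\rho_k-1)(1+\rho_{k+1})\,e_k.
\]
For $|z|=|z'|=1$ and a unit vector $e$, define
\[
\Phi(z,z',e)=\log\|(zS-1)(1+z'R)e\|.
\]
Some unitary conjugation exchanges $R$ and $S$, and $\int\log|1-z^2|\,dz=0$. Therefore
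\begin{equation}\label{eq:increment}
\int\log\|e_{k+1}\|-\int\log\|e_k\|=\int\Phi\big(z_k,\,z_k^{2x_k}z_{k-1},\,\hat e_k\big),
\end{equation}
where the unit vector $\hat e_k$ depends on $s,t,x_1,\ldots,x_{k-1}$ but not on $x_k$. All these integrals are finite. Indeed, put $\nu(z)=\min|z\pm1|$. Then $\log\nu$ is integrable, and
\begin{equation}\label{eq:bounds}
\log\nu(z)+\log\nu(z')\leq\Phi(z,z',e)\leq\log4.
\end{equation}

\emph{Step 3: the choice of $K$ and $x_k$.}
For $e=(e',e'')$, the coordinates of $(zS-1)(1+z'R)e$ are $(z-1)(e'+z'e'')$ and $-(z+1)(e''+z'e')$. By Jensen's formula, the means over $z'$ of $\log|e'+z'e''|$ and of $\log|e''+z'e'|$ both equal $\log\max\{|e'|,|e''|\}\geq-\log\sqrt2$. Hence, for every $e$,
\[
\int\Phi(z,z',e)\,dz'\geq h(z):=\log\frac{\max|z\pm1|}{\sqrt2}.
\]
Since $|z+1|^2+|z-1|^2=4$, the function $h$ is positive except at two points. Write $\int h=3\eta$, so that $\eta>0$.

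The truncation $\Phi_B=\max\{\Phi,-B\}$ is continuous. By \eqref{eq:bounds},
\[
0\leq\Phi_B-\Phi\leq\max\{0,\,-B-\log\nu(z)-\log\nu(z')\}.
\]
Fix $B$ so large that the right-hand side has integral at most $\eta$. If $z$ is not a root of unity, the averages $\frac1K\sum_{x=1}^K\Phi_B(z,z^{2x}z'',e)$ converge to $\int\Phi_B(z,z',e)\,dz'\geq h(z)$. The convergence is uniform in $e$, by uniform continuity. By bounded convergence, we can fix $K$ such that
\[
\iint\min_{\|e\|=1}\frac1K\sum_{x=1}^K\Phi_B(z,z^{2x}z'',e)\,dz\,dz''\geq2\eta.
\]
Suppose that $x_1,\ldots,x_{k-1}$ have been chosen. For each value of $x_k$ the pair $(z_k,z_{k+1})$ is uniformly distributed, so replacing $\Phi_B$ by $\Phi$ costs at most $\eta$. Thus the average of \eqref{eq:increment} over $x_k\in\{1,\ldots,K\}$ is at least $\eta$. Choose $x_k$ for which \eqref{eq:increment} is at least $\eta$. Then $\int\log\|e_k\|\geq(k-1)\eta$ for all $k\geq1$.

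\emph{Step 4: conclusion.}
The definition of $e_k$ gives
\[
\|e_k\|\leq\big(1+2/\nu(z_k)\big)\max\{\|D(W_{k-1})\|,\|D(W_k)\|\}.
\]
So one of the words $W\in\{W_{k-1},W_k\}$ satisfies $\int\log^+\|D(W)\|\geq k\eta/2-O(1)$. Take the largest $k$ with $(2K+1)^k\leq w$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:det}}
Set $w=\lfloor\sqrt{n/76}\rfloor$. Take $W$ and $\theta$ from Lemma~\ref{lem:growth}, and let $q$ be the number of letters $u$ in $W$. The matrix-valued functions $\rho(u)^y\rho(r)^x$ are orthonormal for the inner product $\frac12\int\operatorname{tr}(PQ^*)$.

Define a matrix $T$ as follows. Its rows are indexed by $(i,j)$ with $0\leq i,j<w$, and its columns by $(x,y)$ with $0\leq x<3w$ and $1\leq y\leq3w$. The entry is the coefficient of $\rho(u)^{y-1}\rho(r)^x$ in $t^{2i}s^{2j}D(W)$. By \eqref{eq:fox}, it equals
\begin{equation}\label{eq:T}
(-1)^{m_1+\cdots+m_{d-1}}\quad\text{if }(x,y)=(2j+m_d,\,2i+d)\text{ with }1\leq d\leq q,
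\end{equation}
and it is $0$ otherwise. The columns include all non-zero coefficients.

\emph{Step 1: $T$ has a large minor.}
We use the usual proof of Szeg\H{o}'s lower bound for Toeplitz determinants. Put $f=1+\frac12\operatorname{tr}(D(W)D(W)^*)$. Then $1+TT^{\top}$ is the Gram matrix of the $w^2$ monomials $t^{2i}s^{2j}$ with respect to the weight $f$. Diagonalize it by a unitary change of basis, and let $\varphi_a$ be the new basis. The eigenvalues are $\int|\varphi_a|^2f$. Moreover $\int|\varphi_a|^2=1$, and $\sum_a|\varphi_a|^2=w^2$ at every point. By concavity of the logarithm,
\[
\log\det(1+TT^\top)\geq\sum_a\int|\varphi_a|^2\log f=w^2\int\log f\geq w^2(2c_0\log w-\log2).
\]
By the Cauchy--Binet formula, $\det(1+TT^\top)$ is the sum of the squares of all minors of $T$, including the empty one. There are at most $2^{10w^2}$ of them. So some minor $\Delta$, of order $k\leq w^2$, satisfies
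\[
\log|\Delta|\geq c_0w^2\log w-O(w^2).
\]

\emph{Step 2: passing to blocks.}
Put $\xi_{ij}=2j-2i\theta$. Order the rows by $\xi_{ij}$ and the columns by $y$, breaking ties arbitrarily. Define three $\{0,1\}$-matrices of the same shape as $T$:
\begin{itemize}
\item $E$ has entry $1$ when $x-\theta y<\xi_{ij}<x+1-\theta y$;
\item $E'$ has entry $1$ when $2i<y\leq2i+q$;
\item the entry of $Z$ is the parity of the number of $(x',y')\in\{1,\ldots,3w\}^2$ with $x'-\theta y'<\xi_{ij}$ and $y'<y$.
\end{itemize}
Each column of $E$, each row of $E'$, and each point $(x',y')$ contributes at most one block. Hence $\bl(E)\leq9w^2$, $\bl(E')\leq w^2$ and $\bl(Z)\leq9w^2$.

The entries of $E$ and $E'$ are both $1$ exactly at the positions in \eqref{eq:T}. Consider the count defining $Z$ at such a position. The points with $y'\leq2i$ contribute a number depending only on the row. For $1\leq d'<d$, the points with $y'=2i+d'$ contribute $2j+m_{d'}$. So, after changing the signs of some rows, $T$ is the entrywise product $(-1)^ZEE'$.

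Let $Z_0,Z_1,Z_2,Z_3$ be the reductions modulo $2$ of $Z$, $Z+E$, $Z+E'$ and $Z+E+E'$. Checking the four possible values of the entries of $(E,E')$ gives
\[
2T=Z_1+Z_2-Z_0-Z_3.
\]
Stack $Z_0,\ldots,Z_3$ vertically. The resulting matrix has block number at most $76w^2\leq n$. Expanding row by row, we write $2^k\Delta$ as a signed sum of $4^k$ of its minors of order $k$. Hence it has a $k\times k$ submatrix $M$ with $|\det M|\geq2^{-k}|\Delta|$. This $M$ has the required properties. \qed

\section{Proof of Theorem~\ref{thm:2}}\label{sec:thm2}
Propositions~\ref{prop:matrix} and \ref{prop:det} already show that Theorem~\ref{thm:1} has the optimal order for infinitely many $p$. To reach every $p$, we build a short presentation of $\Z$ in which one generator represents a very large integer, and then we add one relation.

\subsection{Perturbing an integer matrix}
We use Iwaniec's bound for Jacobsthal's function \cite{I}. It states that there is a constant $C_0$ such that, if $\omega\geq2$ and a positive integer $\Delta$ has at most $\omega$ distinct prime factors, then any $C_0(\omega\log\omega)^2$ consecutive integers include one coprime to $\Delta$.

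\begin{lemma}\label{lem:perturb}
Let $n$ be sufficiently large. Let $Y$ be a non-singular integer matrix of order $k\leq n$, with entries of absolute value at most $n^{n^2}$. Then there is an integer matrix $E$, with entries of absolute value at most $2n^8$, such that $|\det(Y+E)|\geq|\det Y|$ and the first $k-1$ rows of $Y+E$ present $\Z$.
\end{lemma}
\begin{proof}
We modify the rows $r_1,\ldots,r_{k-1}$ in turn. To each we apply at most $2k$ operations $r_i\mapsto r_i+te_j$, where $e_j$ is a standard basis vector and $1\leq|t|\leq n^7$. The determinant is an affine function of $t$, so we can prescribe the sign of $t$ to ensure that its absolute value does not decrease.

Suppose that $i\leq k-1$ and that $Q=\Z^k/\langle r_1,\ldots,r_{i-1}\rangle$ is free. Its rank is at least $2$, and the image $a$ of $r_i$ in $Q$ is non-zero. It suffices to make $a$ primitive.

Suppose that the image $b$ of $e_j$ is linearly independent of $a$. We claim that $t$ can be chosen so that every prime dividing $a+tb$ divides both $a$ and $b$. Let $\Delta$ be the order of the torsion subgroup of $Q/\langle a,b\rangle$. It divides the maximal minors of the matrix with rows $r_1,\ldots,r_i,e_j$, which are not all zero. So $\log\Delta=O(n^3\log n)$, and $\Delta$ has $O(n^3\log n)$ prime factors.

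A prime dividing $a+tb$ makes $a$ and $b$ dependent modulo that prime, and so it divides $\Delta$. A prime that does not divide both $a$ and $b$ divides $a+tb$ for at most one residue class of $t$. By the Chinese remainder theorem, there is an integer $t_0$ such that every $t$ with $\gcd(t-t_0,\Delta)=1$ has the required property. By Iwaniec's bound, both $[1,n^7]$ and $[-n^7,-1]$ contain such a $t$. This proves the claim.

Apply the claim successively for all $j$ such that $e_j$ has non-zero image in $Q$. If that image is proportional to the current $a$, first apply the claim with some $e_{j'}$ whose image is independent of $a$. Since $t\neq0$, this destroys the proportionality. No operation creates a new prime divisor of $a$. At the end, a prime dividing $a$ would divide the images of all the $e_j$. These generate $Q$, so $a$ is primitive.
\end{proof}

\subsection{A presentation of $\Z/p\Z$ with few blocks}
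We consider presentations of abelian groups by $\{0,1\}$-matrices. New generators and relations are appended as last columns and rows. The following two moves preserve the group, and each adds equally many generators and relations.

\begin{itemize}
\item[(M1)] \emph{Adjoin a generator equal to $-z'$, $z'+z''$ or $z'-z''$, where $z',z''$ are existing generators, possibly equal.} Adjoining $z$ with a relation $z+z'=0$, or $z+z'+z''=0$ for distinct $z',z''$, adds at most three blocks. At most four such steps are needed. So (M1) adds $O(1)$ generators and blocks.
\item[(M2)] \emph{Given a column $\mathbf z$ of $k$ generators and a $k\times k$ $\{0,1\}$-matrix $M$, adjoin generators equal to the entries of $M\mathbf z$.} First adjoin $k$ consecutive generators $\mathbf z'$ with $\mathbf z'+\mathbf z=0$. Then adjoin $\mathbf z''$ with $\mathbf z''+M\mathbf z'=0$. This adds $2k$ generators and at most $\bl(M)+3k$ blocks.
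\end{itemize}
A relation that sets one generator equal to zero adds one block.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $c$ be the constant in Proposition~\ref{prop:det}. Fix $n_0$ such that this proposition and Lemma~\ref{lem:perturb} apply to all $n\geq n_0$. Let $n\geq n_0$ be least with $cn^3\log n\geq\log p$. Then
\[
n^3=O(\log p/\log\log p).
\]
Take $M$, of order $k\leq n$, from Proposition~\ref{prop:det}. The matrix $Y=M^{n^2}$ has entries between $0$ and $n^{n^2}$, and $|\det Y|\geq p$. Take $E$ from Lemma~\ref{lem:perturb}.

\emph{Step 1: a presentation of $\Z$.}
Start with a column $\mathbf z$ of $k$ generators and no relations. Apply (M2) $n^2$ times to obtain $Y\mathbf z$. Using the binary expansions of the entries of $E$, obtain $(Y+E)\mathbf z$ by $O(n^2\log n)$ moves (M1). Now set the first $k-1$ entries of $(Y+E)\mathbf z$ equal to zero.

We have reached a presentation with $N=O(n^3)$ generators $z_1,\ldots,z_N$, with $N-1$ relations, and with block number $O(n^3)$. By Lemma~\ref{lem:perturb} the group is $\Z$. Let $\zeta_i\in\Z$ be the value of $z_i$, and put $\zeta=(\zeta_1,\ldots,\zeta_N)$. Let $z_a$ be the last entry of $(Y+E)\mathbf z$. Killing it would give a group of order $|\det(Y+E)|$, so $|\zeta_a|\geq p$.

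\emph{Step 2: writing $p$ with small coefficients.}
We round off as in \cite{B}. The $\zeta_i$ generate $\Z$, so there is $d'\in\Z^N$ with $d'\cdot\zeta=p$. The relation rows $R_1,\ldots,R_{N-1}\in\{0,1\}^N$ span the hyperplane $\zeta^\perp$ over $\R$. Hence
\[
d'-(p/\zeta_a)\,e_a=\sum_j\tau_jR_j
\]
for some real numbers $\tau_j$. The integer vector $d=d'-\sum_j\lfloor\tau_j\rfloor R_j$ satisfies $d\cdot\zeta=p$ and $|d_i|\leq1+(N-1)=N$ for all $i$.

\emph{Step 3: the last relation.}
We obtain $\sum_id_iz_i$ by $O(N)$ moves (M1), using Yao's method \cite{Y}. After replacing some $z_i$ by $-z_i$, we may assume that all $d_i\geq0$. Compute the sums
\[
\sigma_h=\sum_{i:\,d_i\geq h}z_i\qquad(h=\max_id_i,\ldots,2,1)
\]
in this order, each from the previous one. This takes at most $N$ additions in total. At most $N$ more give $\sum_h\sigma_h=\sum_id_iz_i$, which represents $p\in\Z$. Set this generator equal to zero.

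The result is a square $\{0,1\}$-matrix $A$ presenting $\Z/p\Z$, with $\bl(A)=O(n^3)$. It is non-singular because the group is finite. Proposition~\ref{prop:matrix} gives a rational homology $4$-sphere $X$ with $H_1(X)\cong\Z/p\Z$ and
\[
L_X\leq24\bl(A)=O(\log p/\log\log p).\qedhere
\]
\end{proof}

\end{document}
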